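\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\cE{{\cal E}}
\def\cV{{\cal V}}
\def\cI{{\cal I}}
\def\cX{{\cal X}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fk{\mathfrak{k}}
\def\fl{\mathfrak{l}}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\fs{\mathfrak{s}}
\def\ft{\mathfrak{t}}
\def\so{\mathfrak{so}}
\def\su{\mathfrak{su}}
\def\fsl{\mathfrak{sl}}
\def\tr{\operatorname{tr}}
\def\Ad{\operatorname{Ad}}

\begin{document}

\title{Generalised Scherk-Schwarz Compactifications\\ of M-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find necessary and sufficient conditions for a generalised Scherk-Schwarz reduction of eleven-dimensional supergravity to $4\le D\le 8$ dimensions to come from a compactification, allowing arbitrary discrete identifications. We then determine the structure of every compact internal space. Up to a finite cover, it is a bundle of twisted tori over one of ten spaces: a point, $S^2,\dots,S^7$, $S^2\times S^2$, $S^2\times S^3$ or $S^3\times S^3$. All ten bases occur, and the bundle is trivial unless the base has an $S^2$ factor. It follows that the only simple factors the gauge algebra can have are $\so(3)$, $\so(5),\dots,\so(8)$, $\fsl(2,\R)$ and $\fsl(2,\mathbb C)$. A corresponding structure theorem holds for type IIB supergravity.
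\end{abstract}

\section{Introduction}

The reduction of Scherk and Schwarz \cite{SS} is built on a frame $e_m$ of the internal space whose Lie brackets have constant coefficients,
\begin{equation}
[e_m,e_n]=f_{mn}{}^pe_p .
\end{equation}
This is a local condition, and it leaves open whether the reduced theory belongs to a compactification with a discrete Kaluza-Klein spectrum. Hull and Reid-Edwards settled the question for reductions with flux of string theory \cite{HR1} and of M-theory \cite{HR2}. The group $G$ with structure constants $f_{mn}{}^p$ must have a discrete cocompact subgroup $\Gamma$, and the internal space is then $G/\Gamma$. We shall use the name \emph{twisted torus} for any compact quotient of a connected Lie group by a discrete subgroup.

These reductions are now known to be part of a much larger class \cite{LSW,HS}. The tangent bundle of the $d$-dimensional internal space $M$ is replaced by the generalised tangent bundle $E$, and one asks for a global $E_{d(d)}\times\R^+$ frame with
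\begin{equation}\label{frame}
L_{E_A}E_B=X_{AB}{}^CE_C
\end{equation}
for constant $X_{AB}{}^C$. Such a frame is called a Leibniz parallelisation. It defines a consistent truncation to the maximal supergravity in $D=11-d$ dimensions with embedding tensor $X$. Twisted tori with flux are examples, as are $S^4$, $S^7$ and various non-compact hyperboloids.

The local problem has been solved. Inverso \cite{Inverso} characterised the embedding tensors for which (\ref{frame}) has a solution and constructed the frame on a coset space; see also \cite{BHVW,HSak,HMVW}. The global problem is less well understood. Compact solutions are known to be homogeneous \cite{BHVW}, and the absence of a classification is noted in \cite{BHVW2}. The closest work is that of Inverso and Rovere \cite{IR}, who gave linear conditions on the embedding tensor that enforce compactness. Their conditions explicitly leave out discrete quotients of non-compact spaces, which are the main subject of \cite{HR1,HR2}.

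In this paper we treat all compact internal spaces with $3\le d\le7$. Let $\cE$ be the vector space spanned by the $E_A$, on which the gauge generators $X_a$, $a\in\cE$, act. A local solution of (\ref{frame}) near a point $p$ singles out the subspace $\cV\subset\cE$ of elements whose vector part vanishes at $p$. We call $\cV$ the \emph{section}. The pair $(X,\cV)$ determines the Lie algebra $\fg$ of vector parts and its isotropy subalgebra $\fh$ at $p$. Let $G$ be the simply connected group with Lie algebra $\fg$, let $H^0$ be the connected subgroup with Lie algebra $\fh$, and let $N$ be the normaliser of $\fh$. Let $Y$ be the orbit of $\cV$ under the gauge group. Recall that a real matrix is uniquely the sum of commuting elliptic, hyperbolic and nilpotent parts.

\medskip\noindent{\bf Theorem 1.} {\it A pair $(X,\cV)$ arising from a local solution of (\ref{frame}) is realised on a closed manifold if and only if
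\begin{itemize}
\item[(a)] $\tr X_a=0$ for all $a$;
\item[(b)] the hyperbolic and nilpotent parts of every $X_a$ preserve $\cV$, and $Y$ is closed in the Grassmannian of $\cE$;
\item[(c)] $H^0$ is closed in $G$, and $N/H^0$ has a discrete cocompact subgroup.
\end{itemize}}

For the reductions of \cite{HR2} one has $\fh=0$. Then (a) is unimodularity, (b) is automatic and (c) is the condition found there. In general $N/H^0$ has dimension at most $d$, however large the gauge group is. Our main result describes the manifolds that can arise.

\medskip\noindent{\bf Theorem 2.} {\it Every closed connected manifold with a Leibniz parallelisation has a finite cover $\widehat M$ which is a smooth fibre bundle
\begin{equation}\label{bundle}
\cX\longrightarrow\widehat M\longrightarrow B .
\end{equation}
The fibre $\cX$ is a twisted torus, possibly a point. The base $B$ is the universal cover of the orbit of $\cV$ under a Levi subgroup of the gauge group, and it is one of
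\begin{equation}\label{list}
\mathrm{point},\quad S^2,\quad S^3,\quad S^4,\quad S^5,\quad S^6,\quad S^7,\quad S^2\times S^2,\quad S^2\times S^3,\quad S^3\times S^3 .
\end{equation}
For $d=7$ all ten occur. For $d\le6$ only the first four are possible, and for $d=3$ only the first. If $B$ has no $S^2$ factor, then $\widehat M\cong B\times\cX$.}

\medskip\noindent{\bf Corollary.} {\it If a maximal gauged supergravity has such a compact uplift, the simple ideals in a Levi factor of its gauge algebra belong to the list
\begin{equation}\label{simple}
\so(3),\quad\so(5),\quad\so(6),\quad\so(7),\quad\so(8),\quad\fsl(2,\R),\quad\fsl(2,\mathbb C).
\end{equation}
Each of these occurs.}

\medskip
The proofs use three existing ideas. The first is the Borel density argument for homogeneous spaces of finite volume, in the form due to Furstenberg \cite{Furst} (see also \cite{Mostow62}). The second is the solution of the orthogonal Pl\"ucker relations of \cite{FOP} by Nagy and Papadopoulos \cite{Nagy,Pap}. The third is a variant of the nilshadow construction \cite{AG}. The step that joins them is to show that compactness, together with the form of the frame, forces the isotropy algebra to satisfy the Pl\"ucker relations.

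The paper is arranged as follows. Section two reviews the generalised reduction, and section three proves Theorem 1. Section four derives the fibration (\ref{bundle}) and the restrictions (\ref{list}) and (\ref{simple}). Section five gives examples realising every entry of these lists, and the extension to type IIB. Section six discusses the consequences for non-compact gaugings and non-geometric backgrounds.

\section{Generalised Scherk-Schwarz Reduction of Eleven Dimensional Supergravity}

We follow the conventions of \cite{CSW} for the geometry of \cite{Hull,PW}. The manifold $M$ is connected and oriented. On a coordinate patch a section of $E$ is
\begin{equation}\label{E}
V=v+\omega+\sigma+\tau\ \in\ T\oplus\Lambda^2T^*\oplus\Lambda^5T^*\oplus(T^*\otimes\Lambda^7T^*).
\end{equation}
Patches are glued by diffeomorphisms and by shifts with closed three-forms and six-forms, which encode the fluxes. The Lie algebra of $E_{d(d)}\times\R^+$ decomposes as
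\begin{equation}
\R\oplus\mathfrak{gl}(T)\oplus\Lambda^3T^*\oplus\Lambda^6T^*\oplus\Lambda^3T\oplus\Lambda^6T ,
\end{equation}
and the shifts are generated by $\Lambda^3T^*\oplus\Lambda^6T^*$. We need only two formulae from \cite{CSW}. The first is the generalised Lie derivative
\begin{equation}\label{Dorf}
L_VV'=v^m\partial_mV'-(\partial v+d\omega+d\sigma)\cdot V' .
\end{equation}
The second concerns the action of a Lie algebra element $\Omega$, with components $\alpha\in\Lambda^3T$ and $\tilde\alpha\in\Lambda^6T$, on a generalised vector with $v=0$. The vector part of the result is
\begin{equation}\label{vecpart}
\big(\Omega\cdot(\omega+\sigma+\tau)\big)_T=\alpha\lrcorner\,\omega-\tilde\alpha\lrcorner\,\sigma .
\end{equation}

For $a\in\cE$ write $E_a$ for the corresponding constant combination of frame fields and $v_a$ for its vector part. Then $L_{E_a}E_b=E_{X_ab}$, so that
\begin{equation}\label{hom}
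[v_a,v_b]=v_{X_ab}.
\end{equation}
The Leibniz identity gives $[X_a,X_b]=X_{X_ab}$. Hence the $X_a$ span a Lie algebra, the gauge algebra, and $\exp X_a$ is an automorphism of the tensor $X$.

The $v_a$ span the tangent space at every point. The subspace $\cI=\{a:v_a\equiv0\}$ is therefore the largest subspace of $\cV$ that is invariant under all the $X_b$, and
\begin{equation}
\fg=\cE/\cI,\qquad\fh=\cV/\cI,\qquad T_pM=\cE/\cV=\fg/\fh .
\end{equation}
No non-zero ideal of $\fg$ lies in $\fh$. We identify $Y$ with the orbit $G/N$ of $\fh$ in the Grassmannian of $\fg$, and write $\fn$ for the Lie algebra of $N$.

If $M$ is closed, the $v_a$ are complete and $M=G/H$, where $H$ is a closed subgroup with identity component $H^0$. Since $H\subset N$, there is an equivariant map
\begin{equation}\label{MY}
M=G/H\longrightarrow G/N=Y .
\end{equation}
The kernel of its derivative at $p$ is $\fn/\fh$, the space of tangent vectors annihilated by $\fh$.

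\section{Conditions for a Compactification}

\subsection{The Invariant Volume}

The shifts are unipotent, so (\ref{E}) gives $\det E\cong(\det T^*)^k$, with $k=1,2,4,9,28$ for $d=3,\dots,7$. The wedge product of all the $E_A$ thus defines a positive density $\mu$, and (\ref{frame}) implies
\begin{equation}\label{mu}
k\,{\cal L}_{v_a}\mu=(\tr X_a)\,\mu .
\end{equation}
Integrating over a closed manifold gives (a), the known absence of a trombone gauging \cite{IR}. It also shows that $M$ carries a finite $G$-invariant measure.

\subsection{The Orbit of the Section}

Represent each point of $Y$ by a line in $\Lambda^{\dim\fh}\fg$, and let $W$ be the span of these lines. As $Y$ is connected, a linear map of $W$ that preserves each of the lines is a scalar. Let $\bar G$ be the closure of the image of $G$ in $PGL(W)$.

The first half of (b) is equivalent to the compactness of $\bar G$. If $\bar G$ is compact, each generator acts on $W$ as an elliptic matrix plus a scalar. Its hyperbolic and nilpotent parts then act as scalars, and so preserve $\cV$. Conversely, suppose these parts preserve $\cV$ for every generator. By conjugation they fix every point of $Y$, so they are scalars on $W$. The image of $\fg$ in $\fsl(W)$ then consists of elliptic matrices, and the trace form on it is negative definite. It is thus the sum of a compact semisimple algebra and a centre of commuting elliptic matrices, and it generates a bounded group.

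Now suppose that $M$ is closed. Then $Y$ is compact by (\ref{MY}), and $\mu$ pushes forward to a finite invariant measure $\mu_Y$. A proper subspace of $W$ pulls back to a proper analytic subset of $G/H$, so it has measure zero. The following argument is Furstenberg's \cite{Furst}. If $\bar G$ were not compact, there would be a sequence $g_j\in G$ whose matrices on $W$, rescaled to unit norm, converge to a singular matrix $A\neq0$. For almost every $y$ we would have $g_jy\to Ay$. Invariance and dominated convergence would then force $\mu_Y$ to be supported on the image of $A$, a contradiction. This proves (b).

The fibre $N/H$ of (\ref{MY}) is compact, so $H/H^0$ is discrete and cocompact in $N/H^0$. This proves (c).

\subsection{Construction of the Compact Space}

Conversely, assume (a), (b) and (c). Let $H\subset N$ be the preimage of the discrete cocompact subgroup. Then $M=G/H$ is closed, since it fibres over $Y$ with compact fibre. The group $H$ acts with determinant $\pm1$ on $\fg/\fn$, because $Y$ has a $\bar G$-invariant metric. It does the same on $\fn/\fh$, because a group with a lattice is unimodular. After passing to a subgroup of index at most two, $M$ has a $G$-invariant volume form $\nu$.

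The local solution gives a frame near the base point of $M$. Move this patch with $G$, rotating the frame by the corresponding products of the matrices $\exp X_a$. This gives a frame near every point of $M$, with structure constants $X$ and vector parts $v_a$.

On an overlap, consider the map taking one frame to the other. It lies in $E_{d(d)}\times\R^+$ and induces the identity on $TM$. It is therefore a shift combined with a rescaling
\begin{equation}
(\omega,\sigma,\tau)\to(\lambda\omega,\lambda^2\sigma,\lambda^3\tau)
\end{equation}
(see section 2.1.1 of \cite{IR}). It also preserves (\ref{Dorf}), because that derivative is determined by its values on a frame and by the vector parts of the frame. This requires $\lambda$ to be locally constant and the shift to be by closed forms.

It remains to remove $\lambda$. By (a) and (\ref{mu}), the density $\mu$ in each patch is a constant multiple of $\nu$. A rescaling multiplies $\mu$ by a non-zero power of $|\lambda|$, so we can arrange $\mu=\nu$ in every patch. Then $\lambda=\pm1$ on overlaps, and we can set $\lambda=1$ on a cover of degree at most two. The patches now define a generalised tangent bundle with a global frame, and Theorem 1 follows.

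\section{Structure of the Internal Space}

From now on $M$ is closed. The compact group $\bar G$ acts effectively and transitively on $Y$. Let $\fg_1$ be the kernel of the action of $\fg$ on $Y$, which is the largest ideal contained in $\fn$. Define
\begin{equation}
\bar\fg=\fg/\fg_1,\qquad\bar\fn=\fn/\fg_1,\qquad\fl=(\fh+\fg_1)/\fg_1,\qquad\fk=[\bar\fg,\bar\fg].
\end{equation}
The algebra $\bar\fg$ has an invariant inner product, and $\fk$ is the Lie algebra of the compact semisimple group $K=[\bar G,\bar G]$. No non-zero ideal of $\bar\fg$ lies in $\bar\fn$.

The tangent space $T=\fg/\fh$ has a subspace and a quotient
\begin{equation}
T_1=(\fg_1+\fh)/\fh,\qquad U=T/T_1=\bar\fg/\fl ,
\end{equation}
and we set $d_1=\dim T_1$. Since $\fg_1$ normalises $\fh$, the algebra $\fh$ annihilates $T_1$. It acts on $U$ through $\fl$ by antisymmetric matrices. The action of $\fl$ on $U$ is faithful, as its kernel is an ideal of $\bar\fg$ inside $\bar\fn$. We regard $\fl$ as a subalgebra of $\so(U)$.

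\subsection{The Isotropy Representation}

Use the frame to identify $\cE$ with the fibre (\ref{E}) at $p$. For $b=\omega+\sigma+\tau\in\cV$, let $\Phi(b)$ be the endomorphism of $T$ induced by $X_b$. Its matrix is $-\partial_mv_b^n(p)$. The frame is a position-dependent group element acting on the coordinate basis, so $\partial_mE_b=\Omega_m\cdot E_b$ for some Lie algebra elements $\Omega_m$ independent of $b$. Equation (\ref{vecpart}) then gives
\begin{equation}\label{Phi}
\Phi(b)_m{}^n=\frac12Q_m{}^{npq}\omega_{pq}+\frac1{5!}\widetilde Q_m{}^{np_1\dots p_5}\sigma_{p_1\dots p_5},
\end{equation}
where $Q$ and $\widetilde Q$ are totally antisymmetric in their upper indices. By (\ref{hom}),
\begin{equation}\label{equiv}
\Phi(X_ab)=[\Phi(a),\Phi(b)]\qquad(a,b\in\cV).
\end{equation}
This does not yet say that $Q$ and $\widetilde Q$ are invariant under $\fl$, because $X_a$ also contains shifts and a nilpotent part mapping $U$ to $T_1$. These can be removed as follows.

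Let $P$ be the semidirect product of $GL(T)$ with the shifts. By (\ref{Dorf}), $X_a$ lies in the Lie algebra of $P$ for every $a\in\cV$. Let $S$ be the real algebraic group of those $s\in P$ which act trivially on $T_1$, act orthogonally on $U$, and satisfy
\begin{equation}
\Phi(sb)=s\,\Phi(b)\,s^{-1}\qquad(b\in\cV).
\end{equation}
By (\ref{equiv}), the Lie algebra of $S$ contains $X_a$ for all $a\in\cV$. The kernel of $S\to O(U)$ is unipotent. The Levi decomposition of real algebraic groups \cite{Mostow56} therefore gives a compact subgroup $C\subset S$ with the same image in $O(U)$ as $S$.

A compact subgroup of $P$ can be conjugated into $GL(T)$ by a shift. A constant shift of the frame preserves (\ref{frame}) and the form of (\ref{Phi}), so we may assume $C\subset GL(T)$. Choose a $C$-invariant splitting $T=U\oplus T_1$. The tensors $Q$ and $\widetilde Q$ are now invariant under $C$. In particular they are invariant under $\fl$, acting on $U$ and trivially on $T_1$.

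Since $\Phi(b)$ annihilates $T_1$, the lower index of $Q$ and $\widetilde Q$ lies along $U$. Since $\Phi(b)$ is antisymmetric on $U$, they change sign when the lower index is exchanged with any upper index along $U$. Sorting the components by the number $r$ of upper indices along $T_1$, we obtain
\begin{equation}\label{forms}
\begin{aligned}
Q&\in\bigoplus_{r=0}^{2}\Lambda^{4-r}U\otimes\Lambda^rT_1\ \oplus\ \big(U\otimes\Lambda^3T_1\big),\\
\widetilde Q&\in\bigoplus_{r=0}^{5}\Lambda^{7-r}U\otimes\Lambda^rT_1\ \oplus\ \big(U\otimes\Lambda^6T_1\big).
\end{aligned}
\end{equation}
The last term in each line vanishes unless $d_1\ge3$, and never contributes to the action on $U$. Expanding the other terms in a basis of $\Lambda^rT_1$ gives a collection of $\fl$-invariant forms on $U$. By (\ref{Phi}), $\fl$ is spanned by the two-forms obtained by contracting these forms with vectors.

\subsection{The Pl\"ucker Relations}

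Let $q$ be one of these forms, of degree $n\ge3$. Its contractions lie in $\fl$, and $\fl$ preserves $q$. Hence
\begin{equation}\label{Pl}
(\iota_{u_1}\cdots\iota_{u_{n-2}}q)\cdot q=0\qquad\text{for all }u_1,\dots,u_{n-2}\in U .
\end{equation}
These are the orthogonal Pl\"ucker relations \cite{FOP}. For $n\ge4$, any solution on a Euclidean space is a linear combination of the volume forms of mutually orthogonal $n$-planes (Theorem 1.5 of \cite{Nagy}; see also \cite{Pap}). For $n=3$, (\ref{Pl}) is the Jacobi identity of a compact Lie algebra. As $\dim U\le7$, its simple ideals are copies of $\su(2)$, and the same conclusion holds.

The contractions of $q$ span the sum of the algebras $\so(U_i)$, where the $U_i$ are the planes occurring in $q$. The algebra $\fl$ normalises this sum, so it preserves each $U_i$. Each $U_i$ is an irreducible $\fl$-module, and it is inequivalent to any submodule of $U_i^\perp$ because $\so(U_i)$ acts trivially there. Planes coming from different forms are therefore equal or orthogonal.

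The forms of degree two in (\ref{forms}) belong to $\fl$ and are $\fl$-invariant, so they span a central subalgebra $\ft$. They commute with each $\so(U_i)$ and hence annihilate $U_i$. Altogether,
\begin{equation}\label{l}
U=U_0\oplus\bigoplus_iU_i,\qquad\fl=\ft\oplus\bigoplus_i\so(U_i),\qquad n_i=\dim U_i\ge3,
\end{equation}
with $\ft$ acting only on $U_0$. From (\ref{forms}), $\ft=0$ if $d_1\le1$, and $\dim\ft\le1$ if $d_1=2$.

Identify $U$ with $\fl^\perp\subset\bar\fg$, and put $\fk_i=\so(U_i)\oplus U_i$. The orthogonal complement of $\fk_i$ is the centraliser of $\so(U_i)$ in $\bar\fg$. It preserves $U_i$ and acts there by antisymmetric matrices commuting with $\so(U_i)$, so it acts trivially. Thus $\fk_i$ is an ideal. It has no centre and so is compact semisimple. The simply connected homogeneous space of the pair $(\fk_i,\so(U_i))$ is compact and has the full rotation group as isotropy. It therefore has constant curvature and is the sphere $S^{n_i}$. We conclude that
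\begin{equation}\label{gbar}
\bar\fg=\bar\fg_0\oplus\bigoplus_i\so(n_i+1),\qquad\ft\subset\bar\fg_0,\qquad U_0=\bar\fg_0/\ft .
\end{equation}

\subsection{The Base}

Let $B$ be the universal cover of the orbit $K\cdot\fh\subset Y$. The isotropy algebra of this orbit is $\fm=\fk\cap\bar\fn$. It contains $[\fl,\fl]$ and normalises $\fl$, so it normalises each $\so(U_i)=\fl\cap\fk_i$. Since $\so(U_i)$ is its own normaliser in $\fk_i$,
\begin{equation}
\fm=\fm_0\oplus\bigoplus_i\so(U_i),\qquad\fm_0\subset[\bar\fg_0,\bar\fg_0],
\end{equation}
and $\fm_0$ contains no non-zero ideal of $\bar\fg$. There are two cases.

Suppose first that $d_1\le1$. Then $\ft=0$ and the last terms in (\ref{forms}) are absent. So $Q$ and $\widetilde Q$ have no component along $U_0$, and $\fh$ annihilates $U_0\subset T$. This puts the ideal $\bar\fg_0$ inside $\bar\fn$, so $\bar\fg_0=0$. Hence $B=\prod_iS^{n_i}$ and $d=d_1+\sum_in_i$. The degrees available in (\ref{forms}) are $4$ and $7$ when $d_1=0$, and $3,4,6,7$ when $d_1=1$. With $3\le d\le7$ this leaves
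\begin{equation}
d_1=0:\quad B=S^4,\ S^7;\qquad\qquad d_1=1:\quad B=S^3,\ S^4,\ S^6,\ S^3\times S^3 .
\end{equation}

Now suppose that $d_1\ge2$, so that $\dim B\le\dim U\le d-2\le5$. As $\ft$ is abelian, $\dim U_0$ is at least the number of roots of $\bar\fg_0$. Every compact simple algebra other than $\su(2)$ has at least six roots, so $[\bar\fg_0,\bar\fg_0]=\su(2)^j$ with $j\le2$. Therefore
\begin{equation}\label{B}
B=\prod_iS^{n_i}\times SU(2)^j/L_0 ,
\end{equation}
where $L_0$ is the closed connected subgroup with Lie algebra $\fm_0$. It is trivial, $U(1)$, $U(1)^2$ or the diagonal $SU(2)$. Every quotient $SU(2)^2/U(1)$ is diffeomorphic to $S^2\times S^3$ \cite{WZ}, and the other quotients are plainly products of copies of $S^2$ and $S^3$. So $B$ is a product of spheres of dimension at least two, with total dimension at most $d-2$. All such products appear in (\ref{list}).

For $d\le6$, the only product left to exclude is $S^2\times S^2$. It would need $j=2$, $d_1=2$ and $\dim U=4$. But $d_1=2$ gives $\dim\ft\le1$ and so $\dim U\ge5$. This establishes all the restrictions on $B$ in Theorem 2.

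\subsection{The Fibre}

If $K$ is transitive on $Y$, then (\ref{MY}) already has fibre $(N/H^0)/(H/H^0)$. In general $Y$ has extra torus directions, which we absorb into the fibre by changing the group law on $G$.

Let $\bar N$ be the stabiliser of $\fh$ in $\bar G$, and $\bar N^0$ its identity component. The quotient $Z=\bar G/(K\bar N^0)$ is a torus. Let $\chi:G\to Z$ be the natural homomorphism. The group $H$ maps into $\bar N$, which has finitely many components, so $\chi(H)$ is finite.

Let $\cal A$ be the identity component of the real Zariski closure of $\Ad G$ in the automorphism group of $\fg$. Compact linear groups are Zariski closed, so the image of $\cal A$ in $PGL(W)$ is $\bar G$. Unipotent and hyperbolic elements map trivially to a compact group, so a maximal compact subgroup of $\cal A$ already maps onto $\bar G$. It therefore contains a torus $\widetilde Z$ that maps onto $Z$ with finite kernel.

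Because $G$ is simply connected, $\widetilde Z$ acts on $G$ by automorphisms, and $\chi$ lifts to a homomorphism $\kappa:G\to\widetilde Z$. Like $\Ad G$, the group $\cal A$ acts trivially on $\fg/[\fg,\fg]$, so $\kappa$ is invariant under $\widetilde Z$. It follows that
\begin{equation}
g*g'=\kappa(g')(g)\,g'
\end{equation}
is an associative product, with inverse $g^{*-1}=\kappa(g)^{-1}(g^{-1})$. Call the resulting simply connected Lie group $G_*$. For $\gamma\in\ker\kappa$ one finds
\begin{equation}\label{star}
g*\gamma=g\gamma,\qquad g*\gamma*g^{*-1}=\kappa(g)^{-1}(g\gamma g^{-1}).
\end{equation}
The subgroup $H'=H\cap\ker\kappa$ has finite index in $H$, because $\kappa(H)$ is finite. By (\ref{star}) it is also a subgroup of $G_*$, with the same cosets as in $G$.

The adjoint action of $g\in G_*$ takes $\fh$ to $\kappa(g)^{-1}\Ad(g)\fh$. The image of $\kappa(g)^{-1}\Ad(g)$ in $\bar G$ lies in $K\bar N^0$, so this subspace lies in $K\cdot\fh$. Every point of $K\cdot\fh$ is reached, since a Levi subgroup of $G$ lies in $\ker\kappa$ and maps onto $K$. Hence, if $N_*$ is the normaliser of $\fh$ in $G_*$,
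\begin{equation}
G_*/N_*=K\cdot\fh,\qquad G_*/N_*^0=B .
\end{equation}
The fundamental group of $K\cdot\fh$ is finite, so $H''=H'\cap N_*^0$ has finite index in $H$. The finite cover $\widehat M=G_*/H''$ of $M$ fibres over $B$ with fibre
\begin{equation}
\cX=N_*^0/H''=(N_*^0/H^0)\big/(H''/H^0).
\end{equation}
This is a twisted torus, which proves (\ref{bundle}).

\subsection{The Gauge Algebra}

Choose a Levi subalgebra $\fs_\fh$ of $\fh$ and a Levi subalgebra of $\fg$ containing it. The latter is a sum of ideals $\fk'\oplus\fs_1$, where $\fs_1\subset\fg_1$ and $\fk'$ maps isomorphically onto $\fk$.

We claim that $\mathfrak a=\fs_1\cap\fh$ is zero. It is an ideal of $\fs_1$, because $\fg_1$ normalises $\fh$, and so it is semisimple. It acts trivially on $T_1$ and on $U$, hence on $T$, so $[\mathfrak a,\fg]\subset\fh$. Now $\fg$ is the sum of $[\mathfrak a,\fg]$ and the centraliser of $\mathfrak a$. The subalgebra generated by $[\mathfrak a,\fg]$ is therefore an ideal of $\fg$. It lies in $\fh$ and contains $\mathfrak a$, so $\mathfrak a=0$.

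Thus $\fs_1$ injects into $T_1$ and has dimension at most seven. Its simple ideals can only be $\su(2)$, $\fsl(2,\R)$ or $\fsl(2,\mathbb C)$. By section 4.3, $\fk$ is a sum of algebras $\so(n)$ with $3\le n\le8$. So the simple ideals of the Levi factor of $\fg$ appear in (\ref{simple}).

The gauge algebra has the same Levi factor as $\fg$. Indeed, by (\ref{Dorf}) the $X_a$ with $a\in\cI$ are shifts, so they form a nilpotent ideal of the gauge algebra. The quotient by this ideal is $\fg$ modulo the central elements $v_a$ with $X_a=0$. This proves the restriction in the Corollary.

Finally, $[\fs_1,\fs_\fh]\subset\fs_1\cap\fh=0$, so $\fs_\fh\subset\fk'$, and $\fs_\fh$ is the lift of $\bigoplus_i\so(U_i)$. The simply connected compact group $\widetilde K$ with Lie algebra $\fk'$ maps into $\ker\kappa$. It acts on $\widehat M$, and it is transitive on $B$ with stabiliser $L=\prod_iSpin(n_i)\times L_0$. Hence $\widehat M=\widetilde K\times_L\cX$. The factors $Spin(n_i)$ map into $H^0$, which is normal in $N_*^0$ and so acts trivially on $\cX$. Therefore
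\begin{equation}\label{product}
\widehat M\cong\prod_iS^{n_i}\times\Big(SU(2)^j\times_{L_0}\cX\Big),
\end{equation}
with $j=0$ when $d_1\le1$. If $B$ has no $S^2$ factor, $L_0$ is trivial or the diagonal $SU(2)$. A subgroup of $SU(2)^j$ then acts simply transitively on $SU(2)^j/L_0$ and trivialises the remaining bundle, giving $\widehat M\cong B\times\cX$.

\section{Examples}

We now show that for $d=7$ every entry of (\ref{list}) and (\ref{simple}) occurs.

\subsection{Twisted Tori with Flux}

In the reductions of \cite{HR2}, the frame is built from the invariant vector fields and forms on $G/\Gamma$ together with the flux potentials. Its vector parts span a $d$-dimensional Lie algebra, so $\fh=0$ and $B$ is a point. The groups $SL(2,\R)$ and $SL(2,\mathbb C)$ have discrete cocompact subgroups \cite{Borel}. Taking products with tori realises the last two entries of (\ref{simple}).

\subsection{Spheres}

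For $2\le n\le7$, the $CSO(n+1,0,7-n)$ gauging in four dimensions has a Leibniz parallelisation on $S^n\times\R^{7-n}$ \cite{LSW,HS,Inverso}. The frame is independent of the flat coordinates, so it descends to $S^n\times T^{7-n}$. The Levi factor $\so(n+1)$ acts by rotating the sphere. Its isotropy algebra fixes no non-zero vector tangent to the sphere, so the map (\ref{MY}) restricts to a covering of the sphere onto $K\cdot\fh$. Hence $B=S^n$. These examples also realise the compact entries of (\ref{simple}).

\subsection{Products of Spheres}

The remaining bases come from $O(3,3)$ frames, that is, frames of $T\oplus T^*$ on a three-manifold with constant coefficients for the bracket
\begin{equation}
[u+\xi,u'+\xi']=[u,u']+{\cal L}_u\xi'-\iota_{u'}d\xi+\iota_{u'}\iota_uH_{(3)} .
\end{equation}
On $S^3$, with $H_{(3)}$ proportional to the volume form, the left- and right-invariant vector fields give such a frame with algebra $\so(4)$ \cite{LSW}.

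On $S^2\times S^1$ one can use the T-dual of the $SU(2)$ group manifold frame. Let $y_i$ be the embedding coordinates of the unit sphere, let $k_i$ be the rotations normalised by $\iota_{k_i}\mathrm{vol}=dy_i$, and let $\theta$ be the circle coordinate. Take
\begin{equation}
H_{(3)}=\mathrm{vol}\wedge d\theta,\qquad e_i=k_i+y_i\,d\theta,\qquad\tilde e_i=y_i\partial_\theta+k_i^\flat .
\end{equation}
The $e_i$ span a null subspace, as do the $\tilde e_i$, and their pairing is $k_i\cdot k_j+y_iy_j=\delta_{ij}$. Since $d(y_id\theta)=\iota_{k_i}H_{(3)}$, each $e_i$ acts as the Lie derivative along $k_i$. Also $[\tilde e_i,\tilde e_j]=0$. The algebra is therefore $\mathfrak{iso}(3)$.

In both cases the vector parts preserve the standard volume. The product of two such frames is an $O(6,6)$ frame, and Appendix A extends it to a Leibniz parallelisation with one more circle. This gives the internal spaces
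\begin{equation}
S^2\times S^2\times T^3,\qquad S^2\times S^3\times T^2,\qquad S^3\times S^3\times S^1 .
\end{equation}
The Levi factor acts by the full rotation groups of the two spheres, so the argument of section 5.2 identifies $B$ with their product. This completes the proofs of Theorem 2 and the Corollary.

\subsection{Type IIB}

The fibration (\ref{bundle}) also exists for type IIB supergravity on a closed manifold of dimension between two and six, even if $SL(2,\R)$ transition functions are allowed. In this case \cite{CSW,AW}
\begin{equation}
E\cong T\oplus2\,T^*\oplus\Lambda^3T^*\oplus2\,\Lambda^5T^*\oplus(T^*\otimes\Lambda^6T^*).
\end{equation}
Again $\det E$ is a positive power of $\det T^*$, so sections 3.1 and 3.2 apply. The generalised Lie derivative again consists of a $\mathfrak{gl}(T)$ term and shifts. In (\ref{vecpart}) the polyvectors now have degrees $2$, $4$ and $6$. The forms in (\ref{forms}) then have degrees $3-r$, $5-r$ and $7-r$, and the last terms need $d_1\ge2$. The derivation of (\ref{l}) and (\ref{gbar}) is unchanged, with $\ft=0$ when $d_1=0$.

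If $d_1=0$, the first argument of section 4.3 gives $B=S^3$, $S^5$ or $S^3\times S^3$. If $d_1\ge1$, then $\dim U\le5$ and the second argument applies. Sections 4.4 and 4.5 need no change. Thus the base belongs to (\ref{list}) with $S^6$ and $S^7$ removed, and the simple gauge factors belong to (\ref{simple}) with $\so(7)$ and $\so(8)$ removed.

\section{Non-Compact Gaugings and Non-Geometric Backgrounds}

We have found when a generalised Scherk-Schwarz reduction is a truncation of a compactification, and what the internal space can then be. Since $S^3$ is a group manifold, and twisted tori of dimension at most two are tori, the topological content of Theorem 2 is short. Up to a finite cover, the internal space is a twisted torus, the product of $S^4$ with a twisted torus, $S^5\times T^2$, $S^6\times S^1$ or $S^7$, unless it is a bundle (\ref{bundle}) whose base has an $S^2$ factor.

The Corollary is independent of the choice of section and of discrete identifications. The $SO(p,q)$ and $CSO(p,q,r)$ gaugings with $pq\neq0$ and $p+q\ge5$ have uplifts on hyperboloids \cite{HW,HS}. It shows that they have no generalised Scherk-Schwarz uplift to eleven dimensions or to type IIB on any closed manifold. The same holds for the dyonic gaugings of \cite{IST} that contain such a factor. It also holds for any gauging whose Levi factor has an ideal such as $\su(3)$, $\su(2,1)$, $\fsl(3,\R)$ or $\mathfrak g_2$.

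In \cite{HR2} it was argued that U-duality generally takes a flux compactification to a non-geometric background. A duality rotates $X$ relative to $\cV$. Whenever the rotated pair has a local uplift, Theorem 1 decides whether it closes up to a manifold. For example, a constant $Q$-flux on a torus gives a nilpotent generator that moves the section, and a hyperboloid gives a boost that does so. Both violate (b), so no discrete identification can make these backgrounds compact while keeping the frame globally defined.

Some questions remain. We have worked in classical supergravity and have not imposed flux quantisation. For the bases with an $S^2$ factor, Theorem 1 tests any given gauging, but we have not listed the fibres and bundles that occur. The reduction to three dimensions has further terms in (\ref{Phi}) and needs a separate analysis.

\appendix

\section{Extension of $O(6,6)$ Frames}

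The extension of an $O(6,6)$ twist to the Ramond-Ramond sector is standard (see for example \cite{CO}). We include the short argument needed in section 5.3.

Let $M_6$ be one of the products considered there, with frame $e_A$ of ${\cal C}=T\oplus T^*$ and invariant volume form $\nu$. Take $M=M_6\times S^1$, with circle coordinate $z$ and four-form flux $H_{(3)}\wedge dz$. Sections of $E$ that are independent of $z$ decompose as in type IIA \cite{CSW,Cassani},
\begin{equation}\label{IIA}
E\cong{\cal C}\oplus\Lambda^{\rm even}T^*\oplus({\cal C}\otimes\Lambda^6T^*).
\end{equation}
After a constant change of basis, the frame $e_A$ lifts to $Spin(6,6)$, because it is independent of the circle coordinates and the spheres are simply connected. Together with $\nu$ it then defines a frame $s_\alpha$ of polyforms. The $e_A$, the even $s_\alpha$ and the $e_A\otimes\nu$ form an $E_{7(7)}\times\R^+$ frame. Let $\cal S$ be the space of constant combinations of all the $s_\alpha$, even and odd.

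We check (\ref{frame}) for each summand of (\ref{IIA}). The derivative $L_{e_A}$ acts on the $e_B$ by a constant matrix and preserves $\nu$. It therefore acts by constant matrices on the whole frame and on $\cal S$. By (\ref{Dorf}), $e_A\otimes\nu$ acts through the six-form $d(\iota_{v_A}\nu)$, which vanishes. An even polyform $s$ acts algebraically and equivariantly through the odd polyform $d_Hs$, where $d_H$ is the differential twisted by $H_{(3)}$. It thus suffices to show that $d_H{\cal S}\subset{\cal S}$.

With a dot denoting Clifford multiplication,
\begin{equation}\label{Cartan}
L_{e_A}s=d_H(e_A\cdot s)+e_A\cdot d_Hs .
\end{equation}
Choose a null basis $e_1,\dots,e_6,\tilde e_1,\dots,\tilde e_6$ of the frame, and let $s_0\in\cal S$ be a non-zero polyform annihilated by the $e_i$. Expand $d_Hs_0$ in the basis $\tilde e_{i_1}\cdots\tilde e_{i_k}\cdot s_0$ of $\cal S$, with functions as coefficients. By (\ref{Cartan}), $e_i\cdot d_Hs_0\in\cal S$ for every $i$, so all coefficients with $k\ge1$ are constant. The coefficient with $k=0$ vanishes by parity. Hence $d_Hs_0\in\cal S$, and induction on $k$ using (\ref{Cartan}) gives $d_H{\cal S}\subset{\cal S}$.

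The new frame fields have vector parts only of the form $\phi\,\partial_z$, with $\phi$ a function on $M_6$. These span an abelian ideal of $\fg$, so the Levi factor is that of the $O(6,6)$ frame.

\end{document}
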